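\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Ordinal Multidimensional Scaling of Geodesic Spaces:\\
Optimal Recovery and Euclidean Embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ordinal multidimensional scaling when the items come from an arbitrary geodesic metric space. The triplet comparisons of such a space can be reproduced in a Euclidean space of finite dimension if and only if it is isometric to a subset of a Euclidean space or of a compact rank-one symmetric space. In every geodesic space of diameter one, the comparisons within an $\eps$-dense sample determine the metric with error $O(\eps)$. This order is optimal and answers a question of Le Gouic.
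\end{abstract}

\section{Introduction}
\label{sec:intro}

{\em Ordinal multidimensional scaling} builds a geometric representation of a set of items from statements of the form `$i$ is closer to $j$ than to $k$', called {\em triplet comparisons}. It originates in Psychometrics \cite{kruskal,shepard}, and is studied as {\em ordinal embedding} in Machine Learning \cite{klein} and under the name of {\em monotone maps} in Combinatorics \cite{bilu}.

The uniqueness theory for this problem assumes that the items fill an open subset of $\R^k$ and are embedded back in $\R^k$ \cite{klein,ac,abk}, or that they fill an open subset of a sphere and are embedded back in that sphere \cite{coda}. In applications, neither the geometry of the items nor its dimension is known. Dissimilarities are often lengths of shortest paths in a manifold or a network, and a poor fit is usually met by raising the embedding dimension. A natural model for such data is a {\em geodesic space}, meaning a metric space in which any two points are joined by a path whose length is their distance.

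\subsection{Contribution and Content}

We let the items fill a geodesic space $X$, about which nothing else is assumed.
\begin{quote}
{\em How accurately do the comparisons determine $X$, and for which $X$ can they all be reproduced in a Euclidean space of finite dimension?}
\end{quote}

Section~\ref{sec:recovery} answers the first question. From an $\eps$-dense sample, the best bound we know of for general $X$ has order $\eps\log(1/\eps)$ \cite{legouic,fmr}, and Le Gouic \cite{legouic} asks whether the logarithm is needed. We obtain order $\eps$ with a universal constant, by linear programming, and show that this is optimal.

Section~\ref{sec:embedding} answers the second question and contains our main result. Call {\em model space} a Euclidean space or a compact rank-one symmetric space. The latter are the circles, the round spheres, the real, complex and quaternionic projective spaces, and the octonionic plane, each at any scale. We prove that the comparisons of $X$ can be reproduced in finite dimension exactly when $X$ is isometric to a subset of a model space. For every other $X$, the dimension needed to embed a sample diverges as the sample becomes dense. We also prove that uniqueness up to similarity for a convex subset of $\R^k$ of dimension at least two holds in every finite embedding dimension, and not only in dimension $k$. We are not aware of an earlier answer to this second question. Section~\ref{sec:discussion} lists what remains open.

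\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean norm. Geodesic spaces have more than one point and need not be complete. A {\em geodesic} of a metric space $(X,d)$ is an isometric embedding of a compact interval. Geodesics of a Riemannian manifold have unit speed but need only be locally minimizing. We use standard facts about compact rank-one symmetric spaces \cite[Ch~3]{besse}. In such a space of diameter $\Delta$, every geodesic is minimizing up to length $\Delta$ and closes at length $2\Delta$. In dimension at least two the sectional curvature is positive. Except in a circle or a sphere, the points at distance $\Delta$ from a given point form a submanifold of positive dimension.

\section{Recovering the Metric}
\label{sec:recovery}

Le Gouic \cite{legouic} shows that the order of all pairwise distances in an $\eps$-dense sample determines a geodesic space of diameter one with error $O(\eps\log(1/\eps))$. A bound of the same order, based on a comparison oracle, is a step in the work of Fefferman, Marty and Ren \cite[Th~3.13]{fmr}. For embeddings of a Euclidean domain, Arias-Castro \cite{ac} obtains order $\eps$ from all comparisons and order $\sqrt\eps$ from triplets, with constants that depend on the dimension. The line is studied in \cite{ellenberg}.

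\subsection{Discrete Setting}

The data are ranks $(r_{ij}: i,j\in[n])$, where row $i$ is a permutation of $[n]$ that orders the items by distance from item $i$. We allow errors between near ties: a pseudo-metric $d$ on $[n]$ is {\em $\eps$-compatible} with the ranks if
\[
r_{ij}\le r_{ik}\ \Rightarrow\ d_{ij}\le d_{ik}+\eps .
\]
It is {\em $\eps$-geodesic} if, for all $i,j$ and $t\in[0,d_{ij}]$, some item $k$ satisfies
\[
d_{ik}\le t+\eps,\qquad d_{kj}\le d_{ij}-t+\eps .
\]
By the triangle inequality, $d_{ik}$ and $d_{kj}$ are then within $\eps$ of $t$ and $d_{ij}-t$. A sample that comes within $\eps$ of every point of a geodesic space is $\eps$-geodesic.

When $r_{ip}\le r_{ij}$, let $q(i,j,p)$ be the first item of row $j$ among the items $q$ with $r_{iq}\le r_{ip}$. Our estimator $\hat\delta$ minimizes $\theta\ge0$ over the pseudo-metrics $\delta$ of diameter one, subject to
\begin{align}
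\delta_{ij}&\le\delta_{ik}+\theta &&\text{if } r_{ij}<r_{ik}, \label{lp1}\\
\delta_{ik}&\le\delta_{ij}+\theta &&\text{if } r_{ik}=r_{ij}+1, \label{lp2}\\
\delta_{ip}+\delta_{jq}&\le\delta_{ij}+\theta &&\text{if } r_{ip}\le r_{ij} \text{ and } q=q(i,j,p). \label{lp3}
\end{align}
For each choice of a pair that realizes the diameter, this is a linear program with $O(n^3)$ constraints. Hence $\hat\delta$ is computable in polynomial time, without knowing $\eps$.

\subsection{Approximately Geodesic Setting}

We first show that the ranks leave little freedom.

\begin{theorem}
\label{thm:stable}
Let $d$ and $d'$ be pseudo-metrics on $[n]$ of diameter one, both $\eps$-geodesic and $\eps$-compatible with the same ranks. Then $\max_{i,j}|d_{ij}-d'_{ij}|\le C\eps$, where $C$ is a universal constant.
\end{theorem}

We work with the sum $\sigma=d+d'$ and the difference $e=d-d'$. This reduces the theorem to the stability of Jensen's equation on an interval, a classical fact \cite{laczkovich} whose short proof is included. Approximate preservation of midpoints is also used in \cite{ac}.

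\begin{lemma}
\label{lem:sum}
The pseudo-metric $\sigma$ is $4\eps$-geodesic.
\end{lemma}

\begin{proof}
Fix $i,j$ and $t\in[0,\sigma_{ij}]$. Suppose that the sets $A=\{k:\sigma_{ik}\le t+4\eps\}$ and $B=\{k:\sigma_{jk}\le\sigma_{ij}-t+4\eps\}$ are disjoint, so that $j\notin A$ and $i\notin B$. Let $p$ be the first item of row $i$ outside $A$, and $q$ the first item of row $j$ outside $B$. Then $\sigma_{ip}+\sigma_{jq}>\sigma_{ij}+8\eps$, so one of the two pseudo-metrics, say $d$, has $d_{ip}+d_{jq}>d_{ij}+4\eps$. Choose $s$ with
\[
d_{ij}-d_{jq}+2\eps<s<d_{ip}-2\eps .
\]
By compatibility, $d_{ip}$ and $d_{jq}$ are at most $d_{ij}+\eps$, so $s\in[0,d_{ij}]$. Since $d$ is $\eps$-geodesic, some $k$ has $d_{ik}<d_{ip}-\eps$ and $d_{jk}<d_{jq}-\eps$. Then $r_{ik}<r_{ip}$ and $r_{jk}<r_{jq}$, so $k\in A\cap B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Write $a\approx b$ when $|a-b|$ is at most a universal multiple of $\eps$. If $r_{ij}\le r_{ik}$, both $d_{ik}-d_{ij}$ and $d'_{ik}-d'_{ij}$ are at least $-\eps$. Therefore
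\begin{equation}
\label{lip}
|e_{ij}-e_{ik}|\le|\sigma_{ij}-\sigma_{ik}|+2\eps\quad\text{for all } i,j,k.
\end{equation}
Also, the triangle inequality holds for $d$ and $d'$ separately, so
\begin{equation}
\label{add}
|e_{ik}+e_{kj}-e_{ij}|\le\sigma_{ik}+\sigma_{kj}-\sigma_{ij}.
\end{equation}

Fix $i$ and let $R=\max_j\sigma_{ij}$, which lies in $[1/2,2]$. For $s\in[0,R]$, use Lemma~\ref{lem:sum} to choose $k$ with $|\sigma_{ik}-s|\le4\eps$, and set $g(s)=e_{ik}$. At $s=0$ we take $k=i$, and at $s=R$ we take $\sigma_{ik}=R$. By \eqref{lip}, $e_{ij}\approx g(s)$ whenever $\sigma_{ij}\approx s$.

Let $0\le u\le s$ with $s+u\le R$, and take $j$ with $\sigma_{ij}\approx s+u$. Lemma~\ref{lem:sum} applied to $(i,j)$ gives $k$ with $\sigma_{ik}\approx s$ and $\sigma_{kj}\approx u$. Applied to $(k,i)$, it gives $l$ with $\sigma_{kl}\approx u$ and $\sigma_{il}\approx s-u$. By \eqref{add} and \eqref{lip},
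\[
e_{ij}-e_{ik}\approx e_{kj}\approx e_{kl}\approx e_{ik}-e_{il}.
\]
Hence $g(s+u)+g(s-u)\approx2g(s)$. Put $c_i=g(R)/R\in[-1,1]$ and $h(s)=g(s)-c_is$. The function $h$ is bounded, vanishes at $0$ and $R$, and satisfies the same relation. Taking $u=\min(s,R-s)$ gives $2|h(s)|\le\sup|h|+O(\eps)$ for every $s$, so $\sup|h|\approx0$. Thus $e_{ij}\approx c_i\sigma_{ij}$ for all $i,j$.

By symmetry of $e$ and $\sigma$, we get $c_i\approx c_j$ whenever $\sigma_{ij}\ge1/2$. Let $a,b$ realize the diameter $\Delta\ge1$ of $\sigma$. Every item is at distance at least $1/2$ from $a$ or from $b$, so $c_i\approx c:=c_a$ for all $i$. Therefore $2d\approx(1+c)\sigma$ and $2d'\approx(1-c)\sigma$. Taking maxima yields $(1+c)\Delta\approx2\approx(1-c)\Delta$. Hence $c\approx0$ and $e\approx0$.
\end{proof}

\subsection{Discrete Asymptotic Setting}

We now let the sample become dense.

\begin{theorem}
\label{thm:rate}
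Let $(X,d)$ be a geodesic space of diameter one. Suppose that every point of $X$ is within $\eps$ of one of the distinct points $x_1,\dots,x_n$, $n\ge2$, and that their distances are $\eps$-compatible with the ranks. Then, for a universal constant $C$,
\[
\max_{i,j}|\hat\delta_{ij}-d(x_i,x_j)|\le C\eps .
\]
In particular, $([n],\hat\delta)$ is within Gromov--Hausdorff distance $(C+1)\eps$ of $X$. For arbitrarily small $\eps$, no estimator of the distances can guarantee an error below $\eps/3$, even from the exact order of all pairwise distances.
\end{theorem}

\begin{lemma}
\label{lem:lp}
If $\eps>0$, a pseudo-metric that is $\eps$-geodesic and $\eps$-compatible satisfies \eqref{lp1}--\eqref{lp3} with $\theta=7\eps$. Conversely, a pseudo-metric satisfying \eqref{lp1}--\eqref{lp3} is $2\theta$-geodesic and $\theta$-compatible.
\end{lemma}

\begin{proof}
Let $d$ be $\eps$-geodesic and $\eps$-compatible. Then \eqref{lp1} is immediate. If $d_{ik}>d_{ij}+4\eps$, some $l$ has $d_{ij}+\eps<d_{il}<d_{ik}-\eps$, and so $r_{ij}<r_{il}<r_{ik}$. This proves \eqref{lp2}. For \eqref{lp3}, we find $k$ with $r_{ik}\le r_{ip}$ and $d_{jk}\le d_{ij}-d_{ip}+6\eps$. If $d_{ip}\le3\eps$, take $k=p$. Otherwise apply the geodesic property to $(i,j)$ with $t=d_{ip}-3\eps$. Since $r_{jq}\le r_{jk}$, we have $d_{jq}\le d_{jk}+\eps$, and \eqref{lp3} follows.

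Conversely, \eqref{lp1} is $\theta$-compatibility. Given $t\in[0,\delta_{ij}]$, let $p$ be the first item of row $i$ with $\delta_{ip}\ge t$. Then $r_{ip}\le r_{ij}$. Also $\delta_{ip}\le t+\theta$, by \eqref{lp2} if $p$ has a predecessor, and by \eqref{lp1} and $\delta_{ii}=0$ otherwise. The item $q=q(i,j,p)$ satisfies $\delta_{iq}\le t+2\theta$ by \eqref{lp1}, and $\delta_{qj}\le\delta_{ij}-t+\theta$ by \eqref{lp3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We may assume that $\eps\le1/4$. The sample has diameter $\lambda\ge1-2\eps$. Dividing its distances by $\lambda$ changes them by at most $2\eps$ and gives a metric of diameter one that is $2\eps$-geodesic and $2\eps$-compatible. By Lemma~\ref{lem:lp}, the optimal $\theta$ is at most $14\eps$, and $\hat\delta$ is $28\eps$-geodesic and $28\eps$-compatible. Theorem~\ref{thm:stable} gives the upper bound.

For the lower bound, fix $m\ge4$. Attach to $[0,1]$ a segment of length $a$ at each point $k/m$, $0\le k\le m$. Take the free ends as the sample, and divide all distances by $1+2a$. The order of the pairwise distances does not depend on $a$. For both $a=0$ and $a=1/m$, the hypotheses hold with $\eps=3/(2m)$. Consecutive items are at distance $1/m$ in the first case and $3/(m+2)\ge2/m$ in the second. Any estimator therefore errs by at least $1/(2m)=\eps/3$ in one of the two cases.
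\end{proof}

\section{Euclidean Embeddability}
\label{sec:embedding}

We now ask the representation to be Euclidean. Every $n$-point metric space has an ordinal embedding in dimension $n-1$, and most need a dimension of order $n$ \cite{bilu}. For infinite spaces, earlier results fix either the geometry or the way in which distances are transformed. Von Neumann and Schoenberg \cite{vns} describe the curves in which the distance between two points depends only on the difference of their parameters. Le Donne, Rajala and Walsberg \cite{lrw} prove that no snowflake of an infinite metric space embeds isometrically in finite dimension. The uniqueness theorems of \cite{klein,ac,abk,coda} take the source and the target to have the same geometry and dimension.

\subsection{Discrete Setting}

An {\em ordinal embedding} in $\R^D$ of points $x_1,\dots,x_n$ of a metric space is a map $f$ such that
\begin{equation}
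\label{ordinal}
d(x_i,x_j)<d(x_i,x_k)\ \Rightarrow\ \|f(x_i)-f(x_j)\|<\|f(x_i)-f(x_k)\|,\quad\text{for all } i,j,k\in[n].
\end{equation}
Let $D_n$ be the least $D$ for which one exists. We want to know when $D_n$ stays bounded as the points fill $X$.

\subsection{Continuum Setting}

Limits of ordinal embeddings need not preserve strict inequalities. As in \cite{ac,abk}, we call $f$ {\em weakly isotonic} if, for all $x,y,z$ in its domain,
\[
d(x,y)<d(x,z)\ \Rightarrow\ \|f(x)-f(y)\|\le\|f(x)-f(z)\| .
\]
Neither continuity nor injectivity is required.

\begin{theorem}
\label{thm:main}
A geodesic space $X$ admits a non-constant weakly isotonic map $f:X\to\R^D$, for some finite $D$, if and only if it is isometric to a subset of a model space. For every such $f$, the distance $\|f(x)-f(y)\|$ is a strictly increasing function of $d(x,y)$. If $X$ is a convex subset of $\R^k$ not contained in a line, this function is linear, so that $f$ is a similarity.
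\end{theorem}

One direction is classical. A circle or a sphere has its standard embedding. A projective space of diameter $\Delta$ embeds in a space of Hermitian matrices, each point going to the corresponding projection, with distances proportional to $\sin(\pi d/2\Delta)$. In both cases the Euclidean distance is a strictly increasing function of $d$.

For the other direction, we show that $f$ maps all geodesics to congruent helices. We then find an analytic manifold with the same property, extend it to a complete one, and identify the latter. The first step is continuity, for which we adapt a packing argument of Arias-Castro \cite{ac}.

\begin{lemma}
\label{lem:holder}
Let $Y$ be dense in $X$ and let $f:Y\to\R^D$ be weakly isotonic. Then $f$ is H\"older of exponent $1/D$ on bounded sets. Its continuous extension to $X$ satisfies
\begin{equation}
\label{weak}
d(x,y)\le d(x,z)\ \Rightarrow\ \|f(x)-f(y)\|\le\|f(x)-f(z)\| .
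\end{equation}
\end{lemma}

\begin{proof}
Fix distinct $a,b\in Y$ and let $\ell=d(a,b)$. Take $x\in Y$ with $0<d(a,x)\le R$, and let $m=\lfloor R/\ell\rfloor+1$. Cut a geodesic from $a$ to $x$ into $m$ pieces whose lengths are strictly decreasing and less than $\ell$. Move the cut points slightly into $Y$, keeping these inequalities. Comparing the first step with $(a,b)$, and each later step with the previous one, gives
\begin{equation}
\label{chain}
\|f(x)-f(a)\|\le m\,\|f(b)-f(a)\| .
\end{equation}
In particular, $f$ maps the points of $Y$ within $R+\ell$ of $a$ into a ball of some radius $L$.

Now take $x,y\in Y$ within $R$ of $a$, with $h=d(x,y)$ and $\xi=\|f(x)-f(y)\|>0$. One of $a,b$ is at distance at least $\ell/2$ from $x$. On a geodesic toward it, place $z_0=x,z_1,\dots,z_k$, where $k=\lfloor\ell/4h\rfloor$, with strictly increasing gaps in $(h,2h)$. Move $z_1,\dots,z_k$ slightly into $Y$. By induction, $\|f(z_{i+1})-f(z_i)\|\ge\xi$. Since $d(z_i,z_{i+1})<d(z_i,z_j)$ for $j>i+1$, all the points $f(z_i)$ are at least $\xi$ apart. Comparing volumes and using $\xi\le2L$, we get $\ell/4h\le k+1\le(4L/\xi)^D$. This is the H\"older bound.

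The extension is weakly isotonic because strict inequalities between distances are stable under approximation. To get \eqref{weak}, approach $y$ along a geodesic from $x$.
\end{proof}

We call a curve $\eta:\R\to\R^D$ a {\em helix} if $\|\eta(s)-\eta(t)\|^2=\Phi(s-t)$ for some function $\Phi$, its {\em profile}, and if its coordinates lie in a space
\[
\cE=\operatorname{span}\{1,\ t,\ \cos\omega_jt,\ \sin\omega_jt: j\in[J]\},\qquad \omega_j\in\R .
\]
These are the finite-dimensional screw lines of \cite{vns}. The profile is even and entire. Differentiating its definition gives $\Phi'(t)=2\ip{\eta(t)-\eta(0)}{\eta'(0)}$, so $\Phi'\in\cE$.

The next lemma obtains a helix from isosceles triples alone. We gain regularity by integrating the functional equation, a standard device \cite{jarai}.

\begin{lemma}
\label{lem:curve}
Let $g:I\to\R^D$ be H\"older on a compact interval, with $\|g(t)-g(t-r)\|=\|g(t)-g(t+r)\|$ whenever $t\pm r\in I$. Then $g$ is the restriction of a helix.
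\end{lemma}

\begin{proof}
Let $K(s,t)=\|g(s)-g(t)\|^2$. The hypothesis reads $K(s,t)=K(t,2t-s)$.

We first prove that $g$ is smooth in the interior of $I$. Let $I_0$ be an open interval whose concentric triple is relatively compact in that interior. Take $\psi\in C_c^\infty(I_0)$ with $\int\psi=0$, and put $v_\psi=\int\psi g$. Integrating the hypothesis against $\psi(t)$ gives, for $s\in I_0$,
\begin{equation}
\label{conv}
\ip{g(s)}{v_\psi}=\int\psi(t)\ip{g(t)}{g(2t-s)}\,dt-\frac12\int\psi(t)\|g(2t-s)\|^2\,dt .
\end{equation}
The last integral is smooth in $s$, by a change of variables. Suppose that $g$ is in the Sobolev space $H^\alpha_{\rm loc}$ on the interior of $I$, with $\alpha>0$. After inserting a cutoff, the first integral is a sum of convolutions of two compactly supported $H^\alpha$ functions. By Cauchy--Schwarz, the Fourier transform of such a convolution is integrable against $(1+|\xi|)^{2\alpha}$, so the convolution is in $H^{2\alpha}_{\rm loc}$. Now, if $w$ is orthogonal to every $v_\psi$, then $\ip{g}{w}$ is constant on $I_0$. Hence \eqref{conv} controls all the non-constant components of $g$, and $g\in H^{2\alpha}_{\rm loc}$. A H\"older function is in $H^\alpha_{\rm loc}$ for some $\alpha>0$, so iterating proves smoothness.

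Let $c_k(s)$ be the $k$th Taylor coefficient of $r\mapsto K(s,s+r)$ at $r=0$. If $c_0,\dots,c_{k-1}$ are constant, then
\[
0=K(s+r,s+2r)-K(s,s+r)=c_k'(s)\,r^{k+1}+O(r^{k+2}),
\]
so $c_k$ is constant too. Thus $(\partial_s+\partial_t)K$ vanishes to infinite order on the diagonal. For $i,j\ge1$ we have $\partial_s^i\partial_t^jK(s,s)=-2\ip{g^{(i)}(s)}{g^{(j)}(s)}$, so these inner products are constant. A linear relation among $g',\dots,g^{(D+1)}$ at one point therefore holds at every point. Hence $g$ is the restriction of an exponential polynomial $\eta$. By analyticity, $\|\eta(s)-\eta(t)\|^2$ depends only on $s-t$. In particular $\eta'$ is a bounded exponential polynomial, so it is a trigonometric sum with real frequencies.
\end{proof}

From now on, $f:X\to\R^D$ is non-constant and weakly isotonic.

\begin{lemma}
\label{lem:profile}
After rescaling $f$, there is a unit-speed helix $\eta$, whose profile $\Phi$ is strictly increasing on $[0,\diam X)$, such that
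\begin{equation}
\label{profile}
\|f(x)-f(y)\|^2=\Phi(d(x,y)),\quad\text{for all } x,y\in X.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:holder} and~\ref{lem:curve}, the image of each non-trivial geodesic is an arc of a helix. Reversing a geodesic does not change its profile. If two geodesics start at the same point, their profiles agree near $0$ by \eqref{weak}, and hence everywhere. Any two starting points are joined by a geodesic, so all profiles coincide. This proves \eqref{profile}. The common profile is non-zero, and we rescale $f$ to have unit speed. By \eqref{weak}, $\Phi$ is non-decreasing on $[0,\diam X)$, and it is strictly increasing there because it is analytic.
\end{proof}

We fix $\eta$, $\Phi$ and $\cE$. Note that $\Phi(t)=t^2+O(t^4)$ and $\Phi(t)\le t^2$. Any curve in $\R^D$ with profile $\Phi$ is the image of an arc of $\eta$ under a rigid motion. Such arcs, with bounded length and bounded starting point, form a relatively compact family for $C^1$ convergence.

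By continuity, \eqref{profile} extends to the completion of $X$. The image of the completion is closed, since a sequence whose image converges is Cauchy. The compactness just noted then shows that the completion is geodesic. We may thus assume that $X$ is complete, and we identify it with the closed set $f(X)\subset\R^D$, keeping its metric $d$.

For $q\in X$, let $T_q$ be the linear span of the initial velocities of the geodesics from $q$, and $P_q$ the orthogonal projection onto $T_q$. Since $\Phi$ is even, there is a function $Q(u)=4u+O(u^2)$, analytic near $0$, with $Q(\Phi(t))=\Phi'(t)^2$ for small $t$. Let $\kappa$ be the constant $\|\eta''\|$. Fix $r_0>0$ so small that $2\kappa r_0<1$, that $\Phi'>0$ on $(0,r_0]$, and that $Q$ is analytic and satisfies this identity for $t\in[0,r_0]$.

\begin{lemma}
\label{lem:variation}
If $q,z\in X$ and $d(q,z)<r_0$, then
\begin{equation}
\label{eikonal}
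4\|P_q(z-q)\|^2=Q(\|z-q\|^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=d(q,z)>0$. We first check that the geodesic from $q$ to $z$ is unique. Otherwise there are distinct $y,y'$, both at distance $s$ from $q$ and $\ell-s$ from $z$. A geodesic $\beta$ joining them stays within $2\ell$ of $q$ and of $z$. Hence
\[
(\|\beta-q\|^2)''=2+2\ip{\beta-q}{\beta''}\ge2-4\kappa\ell>0,
\]
and likewise for $z$. By \eqref{profile}, the midpoint of $\beta$ is at distance less than $s$ from $q$ and less than $\ell-s$ from $z$, which is impossible.

Let $\gamma$ be the geodesic from $q$ to $z$ and $v=v(q,z)$ its initial velocity. By uniqueness and compactness, $v(q,z)$ is continuous in $q$. Let $\beta$ be any geodesic from $q$, with initial velocity $w$, and put $\rho(s)=d(\beta(s),z)$. Differentiating \eqref{profile} gives $\Phi'(\ell)\rho'(0)=-2\ip{z-q}{w}$. For each $\lambda>0$, as $s\to0$,
\[
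\rho(s)-\ell\le d(\beta(s),\gamma(\lambda s))-\lambda s=s\,(\|w-\lambda v\|-\lambda)+o(s).
\]
Letting $\lambda\to\infty$ yields $\rho'(0)\le-\ip vw$, that is,
\[
2\ip{z-q}{w}\ge\Phi'(\ell)\ip vw .
\]
Apply this inequality at the point $\beta(s)$ in the direction $-\beta'(s)$, and let $s\to0$. This gives the reverse inequality. The vectors $w$ span $T_q$, and $v\in T_q$, so $2P_q(z-q)=\Phi'(\ell)v$. Taking norms gives \eqref{eikonal}.
\end{proof}

An isometric immersion $F$ of a connected Riemannian manifold in $\R^D$ is {\em helical} if $\|F(\gamma(s))-F(\gamma(t))\|^2=\Phi(s-t)$ along every geodesic $\gamma$. A connected submanifold is helical if its inclusion is. Submanifolds are embedded.

\begin{lemma}
\label{lem:smooth}
There are a helical real-analytic submanifold $S\subset\R^D$ and a point $o\in X\cap S$ such that every geodesic of $X$ from $o$ begins as a geodesic of $S$.
\end{lemma}

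\begin{proof}
Consider the connected analytic submanifolds $S$, of Euclidean diameter less than $\Phi(r_0)^{1/2}$, that contain a non-empty relatively open subset $U$ of $X$. A small open ball is one. Choose $S$ and $U$ with $\dim S$ minimal.

We claim that an analytic function on $S$ that vanishes on $U$ vanishes identically. Otherwise, take $q\in U$ where its order of vanishing is smallest, equal to $k\ge1$. In a chart around $q$, all its partial derivatives of order $k-1$ vanish on $U$, and one of them has non-zero differential at $q$. So, near $q$, the set $U$ lies in an analytic hypersurface of $S$. This contradicts minimality.

Fix $q\in U$. By the claim, \eqref{eikonal} extends from $z\in U$ to all $z\in S$. Since $Q(u)=4u+O(u^2)$, it follows that $\|(I-P_q)(z-q)\|^2=O(\|z-q\|^4)$ on $S$. Thus the tangent space $T_qS$ is contained in $T_q$. The reverse inclusion holds because geodesics from $q$ start inside $U$. Let $\Pi_y$ be the orthogonal projection onto $T_yS$, which is analytic in $y\in S$. We have shown that
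\begin{equation}
\label{eikonalS}
4\|\Pi_y(z-y)\|^2=Q(\|z-y\|^2)
\end{equation}
for $y\in U$ and $z\in S$. By the claim again, this holds for all $y,z\in S$.

Fix $z\in S$ and define $\rho:S\to[0,r_0)$ by $\Phi(\rho(y))=\|y-z\|^2$. Then \eqref{eikonalS} says that $\|\nabla\rho\|=1$ on $S\setminus\{z\}$. So $\rho$ is at most the Riemannian distance to $z$. For $y$ near $z$, the flow of $-\nabla\rho$ from $y$ stays in a compact part of $S$ and reaches $z$ in time $\rho(y)$. Hence $\rho$ equals the Riemannian distance near $z$. The helical identity therefore holds along each geodesic of $S$ for $t$ near $s$, and by analyticity for all $s,t$.

Finally, take any $o\in U$ and a geodesic $\gamma$ of $X$ from $o$. For small $t$, it is a unit-speed curve in $S$, and the Riemannian distance from $o$ to $\gamma(t)$ is $t$. So it begins as a geodesic of $S$.
\end{proof}

\begin{lemma}
\label{lem:complete}
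There are a complete, simply connected analytic Riemannian manifold $N$ and a helical analytic immersion $F:N\to\R^D$ that maps some open set isometrically onto a neighborhood of $o$ in $S$.
\end{lemma}

\begin{proof}
Let $m=\dim S$. Let $S'$ be any helical analytic submanifold of dimension $m$, and let $p\in S'$. Expand its exponential map, viewed in $\R^D$, as $p+\sum_{k\ge1}E_k(v)$, with $E_k$ a homogeneous polynomial of degree $k$. For unit $v$,
\[
\|E_k(v)\|=\|\eta^{(k)}(0)\|/k!\le C^k/k!,
\]
where $C$ depends only on $\eta$. By polarization, the associated multilinear map has norm at most $(3C)^k/k!$. So the series defines an analytic map on all of $T_pS'$, whose second derivative on the unit ball is bounded in terms of $C$. Its differential at $0$ is the inclusion. It therefore embeds the ball of some radius $r_1>0$ that depends only on $\eta$.

The image $S_p$ of this ball agrees with $S'$ near $p$. By analytic continuation, the images of the radii are unit-speed geodesics of $S_p$. Moreover, $S_p$ is helical. Indeed, if $\gamma_u$ is the geodesic of $S_p$ with initial vector $u$, the Taylor coefficients of $\|\gamma_u(t)-\gamma_u(0)\|^2$ are analytic in $u$, and they agree with those of $\Phi$ when $u$ is based near $p$.

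Now consider the space of all pointed germs of $m$-dimensional helical analytic submanifolds. Each such submanifold defines an open set of germs, which we identify with it. By the identity theorem, the space is Hausdorff. The map sending a germ to its base point is an immersion, and induces a Riemannian metric. By the above, every geodesic can be continued for time $r_1$ from any of its points, so each connected component is complete. Take for $N$ the universal cover of the component that contains the germ of $S$ at $o$.
\end{proof}

Helical immersions are a classical subject; see \cite{besse} and the survey \cite{chen}. Sakamoto \cite{sakamoto82,sakamoto86} related them to Blaschke manifolds and, in the minimal case, to harmonic manifolds. Since a proof of the Blaschke conjecture has been announced \cite{blaschke}, we claim no novelty for the conclusion of the next lemma. We give a direct proof that does not use those works.

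Recall that a complete manifold is {\em harmonic} if its volume density in normal coordinates depends only on the radius. We use two theorems:
\begin{itemize}
\item A compact, simply connected harmonic manifold is a rank-one symmetric space (Szab\'o \cite{szabo}).
\item A non-compact, simply connected harmonic manifold of polynomial volume growth is flat (Ranjan and Shah \cite{ranjan}).
\end{itemize}
Treating the density as an exponential polynomial is an idea that also appears in \cite{nikolayevsky}.

\begin{lemma}
\label{lem:model}
The manifold $N$ is a model space. If $N=\R^m$ with $m\ge2$, then $\Phi(t)=t^2$.
\end{lemma}

\begin{proof}
Assume that $m\ge2$, since otherwise $N=\R$. Let $\gamma$ be the geodesic with unit initial vector $v\in T_yN$. In a parallel orthonormal frame of $\gamma'^\perp$, let $A$ and $Z$ be the matrix Jacobi fields with $A(0)=Z'(0)=0$ and $A'(0)=Z(0)=I$. Put $G=A^\top A$ and $\Theta_v=\det G$. Then $\Theta_v$ is the square of the volume density along $\gamma$.

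Viewed in $\R^D$, Jacobi fields are derivatives of families of curves with coordinates in $\cE$. As $\cE$ is finite-dimensional, their coordinates also lie in $\cE$. So $G$ extends to an entire matrix function, and $\Theta_v$ lies in a fixed finite-dimensional space of entire functions of exponential type. In particular, $v\mapsto\Theta_v$ is continuous for locally uniform convergence on $\mathbb C$.

For small $t>0$, let $B(t)$ be the Hessian at $y$ of the distance from $\gamma(t)$, restricted to $v^\perp$. The Jacobi field with value $w$ at $0$ and value $0$ at $t$ has initial derivative $-B(t)w$, so $B=A^{-1}Z$. The Wronskian identities $A^\top A'=A'^\top A$ and $A^\top Z'-A'^\top Z=-I$ then give $B'=-G^{-1}$. Since any two points of $N$ are joined by a minimizing geodesic,
\begin{equation}
\label{profileN}
\|F(x)-F(x')\|^2=\Phi(d_N(x,x')),\quad\text{for all } x,x'\in N.
\end{equation}
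Set $x=\gamma(t)$ and take the Hessian in $x'$ at $y$. With $\mathrm{II}$ the second fundamental form at $y$, we get, for $w,w'\in v^\perp$,
\[
\Phi'(t)\ip{B(t)w}{w'}=2\ip w{w'}+2\ip{F(y)-F(\gamma(t))}{\mathrm{II}(w,w')} .
\]
Thus $\Phi'B=H$ for a matrix $H$ with entries in $\cE$. The identity $G\cdot(H/\Phi')'=-I$ extends to an identity of meromorphic functions on $\mathbb C$. Consequently, every complex zero of $\Theta_v$ is a zero of $\Phi'$.

The zeros of $\Phi'$ form a discrete set that does not depend on $v$. By the argument principle, the order of $\Theta_v$ at each of them is locally constant in $v$. The unit tangent bundle is connected, so all the $\Theta_v$ have the same zeros with the same multiplicities. By Hadamard's factorization theorem, $\Theta_v/\Theta_{v'}=\exp(a+bt)$. Since $\Theta_v(t)=t^{2m-2}(1+O(t^2))$ for every $v$, this ratio is $1$. So $N$ is harmonic.

If $N$ is compact, Szab\'o's theorem applies. Otherwise, note that elements of $\cE$ grow at most linearly on $\R$. So $N$ has polynomial volume growth, and $N=\R^m$ by the theorem of Ranjan and Shah. In that case $B(t)=I/t$, so $\Phi'(t)/t$ belongs to $\cE$. It has a finite limit at $+\infty$ because $\Phi'\in\cE$. The only elements of $\cE$ with a finite limit are the constants, so $\Phi(t)=t^2$.
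\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first make $F$ injective. If $\Phi$ has no positive zero, then $F$ is injective by \eqref{profileN}, and $N$ is Euclidean because it has no closed geodesic. Otherwise, the real zeros of $\Phi$ are the periods of $\eta$, and they form a group $L\mathbb Z$ with $L>0$.

In the periodic case with $m=1$, replace $N$ with the circle of length $L$. If $m\ge2$, then $N$ is compact by Lemma~\ref{lem:model}. Let $\Delta$ be its diameter, so that $L$ divides $2\Delta$. By \eqref{profileN}, $F$ is constant on the set of points at distance $L$ from a given point, and an immersion cannot be constant on a submanifold of positive dimension. So either $L=2\Delta$, or $L=\Delta$ and $N$ is a sphere. In the latter case, replace $N$ with its antipodal quotient. In all the periodic cases, $N$ is now a compact model space of diameter $L/2$, the map $F$ is injective, and \eqref{profileN} still holds. Moreover, $\diam X\le L/2$, since $\Phi(L-t)=\Phi(t)$ and $\Phi$ is strictly increasing on $[0,\diam X)$.

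By Lemmas~\ref{lem:smooth} and~\ref{lem:complete}, each geodesic of $X$ from $o$ begins as the image of a geodesic of $N$. Both curves are analytic, so they agree throughout. Hence $f(X)\subset F(N)$, and $\iota=F^{-1}\circ f$ maps bounded sets into compact balls of $N$. On a compact ball, $F$ is a homeomorphism onto its image, so $\iota$ is continuous. By \eqref{profile} and \eqref{profileN},
\[
\Phi(d_N(\iota(x),\iota(y)))=\Phi(d(x,y)).
\]
Since $\Phi$ is injective on $[0,r_0]$, the image under $\iota$ of a geodesic of $X$ is locally distance-preserving. It is thus a geodesic of $N$, of length at most $\diam N$. In a model space such a geodesic is minimizing, so $\iota$ is an isometric embedding.

The second assertion is Lemma~\ref{lem:profile}. For the third, $N$ contains an isometric copy of a Euclidean disk. So $m\ge2$, and by triangle comparison $N$ cannot have positive curvature. Lemma~\ref{lem:model} then gives $\Phi(t)=t^2$.
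\end{proof}

\begin{remark}
Both restrictions in the last assertion are needed. An interval maps isotonically onto a short circular arc. And $\R^k$, with the square root of its metric, embeds isometrically in an infinite-dimensional Hilbert space; see \cite{lrw}.
\end{remark}

\subsection{Discrete Asymptotic Setting}

We deduce the result for samples by taking pointwise limits of embeddings, a reduction used for Euclidean domains in \cite{ac,abk}.

\begin{theorem}
\label{thm:asymptotic}
Let $(x_n)$ be a dense sequence of distinct points in a geodesic space $X$. If $X$ is isometric to a subset of a model space, then $(D_n)$ is bounded. Otherwise $D_n\to\infty$.

Moreover, fix any $D$, and let $f_n$ be ordinal embeddings of $x_1,\dots,x_n$ in $\R^D$, normalized by $f_n(x_1)=0$ and $\|f_n(x_2)\|=1$. Every subsequence of $(f_n)$ has a further subsequence that converges pointwise. If $X$ is a convex subset of $\R^k$ not contained in a line, every limit is the restriction of a similarity.
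\end{theorem}

\begin{proof}
For subsets of model spaces, use the embeddings described after Theorem~\ref{thm:main}.

Suppose that ordinal embeddings $f_n$ in $\R^D$ exist for all $n$. They are injective, by \eqref{ordinal} with $j=i$, so they can be normalized as stated. The proof of \eqref{chain} uses only finitely many sample points. Applied with $a=x_1$ and $b=x_2$, it shows that $(f_n(x_i))_n$ is bounded for each $i$. A diagonal argument gives pointwise convergent subsequences. Every limit is weakly isotonic, and is non-constant by the normalization. By Lemma~\ref{lem:holder} it extends to $X$, and Theorem~\ref{thm:main} applies. This proves the second part. It also shows that $X$ is isometric to a subset of a model space whenever the non-decreasing sequence $(D_n)$ is bounded.
\end{proof}

For example, $D_n\to\infty$ for a hyperbolic disk, however small, since model spaces have non-negative curvature. The same holds for a metric tree with a branch point, since geodesics of a model space do not branch. It also holds for a flat two-dimensional torus, which contains both a Euclidean disk and a circle isometrically, whereas no model space does.

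\section{Discussion}
\label{sec:discussion}

\paragraph{Growth of the dimension}
Theorem~\ref{thm:asymptotic} is proved by compactness and gives no rate. It would be useful to know how fast $D_n$ grows for well-spread samples of a given manifold, such as a hyperbolic disk or a flat torus.

\paragraph{Random samples and noise}
The lower bound in Theorem~\ref{thm:rate} is a worst case over spaces and samples. It does not exclude faster rates for random samples of a fixed space. The upper bound allows errors between near ties, but not gross errors.

\paragraph{Other targets}
Subsets of spheres are Euclidean, and their chordal and intrinsic distances have the same order, so Theorem~\ref{thm:main} also constrains spherical embeddings. We have not treated embeddings in hyperbolic space, where the classification must include the hyperbolic spaces themselves.

\end{document}
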